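\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{tikz-cd}
\usepackage{eucal}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hC}{\widehat{\cC}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\seq}[2]{{#1}^{\langle #2 \rangle}}
\newcommand{\idem}[1]{{#1}^\natural}
\newcommand{\ing}{\rightarrowtail}
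\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\K}{K}

\title[Localisation for filtering subcategories]{A short proof of the localisation theorem for filtering subcategories of exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic K-theory, localisation, exact $\infty$-category, calculus of fractions}
\subjclass{19D10; 18F25, 18N55}

\begin{document}

\begin{abstract}
 We give a short proof of Winges' localisation theorem for the connective K-theory of strongly left filtering subcategories of exact $\infty$-categories.
 Beyond general category theory, it uses only additivity and the fact that exact $\infty$-categories embed into stable ones.
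 Adding the cofinality theorem, we also obtain the version without idempotent completeness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The additivity theorem describes the algebraic K-theory of a split extension of categories, and a localisation theorem treats some class of extensions which need not split.
Quillen proved such a theorem for Serre subcategories of abelian categories \cite[Theorem~5]{Qui}, and Schlichting for s-filtering subcategories of ordinary exact categories \cite[Theorem~2.1]{Sch}.
A third one, which descends from Waldhausen's fibration theorem, covers Verdier quotients of stable $\infty$-categories \cite[Theorem~6.1]{HLS}.

Winges \cite{Win} derived all three, together with the theorem of the heart, from one statement about exact $\infty$-categories in the sense of Barwick \cite{Bar15}.
The quotient in this statement is a Waldhausen $\infty$-category which may fail to be exact.
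Harpaz and Marlowe have since given a direct proof of localisation for retract-closed subcategories that are both left and right special \cite[Theorem~4.14]{HM}.
Their hypothesis is a different one: it excludes, for instance, the finite groups inside the finitely generated abelian groups, to which Winges' theorem applies.
We know of no proof of Winges' theorem besides the original one, and the purpose of this note is to give a simpler proof.

\begin{defn}[{\cite[Definition~1.1]{Win}}]\label{def:filtering}
 Let $\cU$ be an extension-closed subcategory of an exact $\infty$-category $\cC$, and write $W$ for the class of egressive morphisms with fibre in $\cU$.
 \begin{enumerate}
  \item We call $\cU$ \emph{left filtering} if each class in $\pi_k\Hom_\cC(u,x)$, where $u \in \cU$, $x \in \cC$ and $k \geq 0$, is sent to zero by some morphism $x \to x'$ in $W$.
  \item We call $\cU$ \emph{strongly left filtering} if, in addition, for each ingressive $x \ing y$ and each $r \colon y \to \overline{y}$ in $W$ there is a commutative square
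  \begin{equation}\label{eq:square}
   \begin{tikzcd}
    x \ar[r, tail] \ar[d, "p"'] & y \ar[d, "q"] \\
    x' \ar[r, tail] & y'
   \end{tikzcd}
   \qquad \text{with $p,q \in W$ and $x' \ing y'$ ingressive}
  \end{equation}
  such that $q$ factors through $r$.
 \end{enumerate}
\end{defn}

\begin{theorem}[{Winges, \cite[Theorem~1.2]{Win}}]\label{thm:main}
 Let $\cU$ be an idempotent complete, strongly left filtering subcategory of an exact $\infty$-category $\cC$, and let $\cC/\cU$ be the cofibre of the inclusion among Waldhausen $\infty$-categories.
 Then
 \[ \K(\cU) \to \K(\cC) \to \K(\cC/\cU) \]
 is a cofibre sequence of connective spectra.
\end{theorem}

We keep the outer frame of Winges' proof, which goes back to Waldhausen \cite{Wal} and Staffeldt \cite{Sta} and is made explicit in \cite{HLS}.
Let $W_n$ be the category of flags $x_1 \ing \dots \ing x_n$ in $\cC$ and morphisms with all components in $W$.
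Additivity reduces the theorem to showing that the realisation of $W_n$ is the anima of flags in $\cC/\cU$, and this is where most of the work lies.
The original argument proves that $S_n\cU$ is left filtering in $S_n\cC$, forms the quotient of this pair, compares it with $S_n(\cC/\cU)$ through a criterion for functors between filtered categories to be cofinal, and ends with Quillen's Theorem~A \cite[5.6--5.9]{Win}.
The filteredness statements along the way are checked on homotopy groups of mapping anima.

We replace these steps by two observations.
First, inside a stable category containing $\cC$, the objects whose maps to $\cC$ can be annihilated by $W$ are closed under finite colimits.
Finding a cocone on a finite diagram therefore amounts to annihilating a single morphism, and for flags this is done by one induction (Proposition~\ref{prop:kill}).
Second, the mapping anima into an object of $\cC[W^{-1}]$ can be computed from \emph{any} filtered system of morphisms in $W$ out of that object which eventually annihilates all maps from $\cU$.
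The system attached to a flag serves for all of its terms at once, so no indexing categories have to be compared.
The formal lemma behind this (Lemma~\ref{lem:yoneda}) also computes the mapping anima in the realisation of $W_n$.

\begin{rem}
 \ \begin{enumerate}
  \item We use no result of \cite{Win}, but several intermediate statements are due to Winges and are marked as such.
  Closure under extensions is already exploited in the proof of \cite[Proposition~5.6]{Win}.
  Our proof of filteredness adapts the usual one for Verdier quotients, see \cite[Theorem~I.3.3]{NS}.
  Stable envelopes and a calculus of fractions are also combined in \cite{HM}.
  \item The one substantial input besides additivity is Klemenc's embedding theorem (Theorem~\ref{thm:klemenc}), which involves neither K-theory nor filtering subcategories.
  It lets us do without diagram lemmas for exact categories.
  The relative $S_\bullet$-construction and Rezk's equifibration criterion are not needed either.
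 \end{enumerate}
\end{rem}

Section~\ref{sec:stable} develops the first observation and Section~\ref{sec:quotient} the second.
Section~\ref{sec:generic} contains the reduction by additivity.
In Section~\ref{sec:localisation} we finish the proof and deduce the more general form \cite[Theorem~5.12]{Win}, in which $\cU$ need not be idempotent complete.

\subsection*{Conventions}
\begin{enumerate}
 \item Categories are $\infty$-categories and subcategories are replete.
 We write $\iota\cA$ for the groupoid core of a small category $\cA$ and $\abs{\cA}$ for its localisation at all morphisms.
 Colimits of simplicial objects are also denoted by $\abs{-}$, so that $\abs{\cA} \simeq \abs{\iota\Fun([\bullet],\cA)}$.
 \item Waldhausen categories \cite{Bar16} and exact categories \cite{Bar15} are small.
 A functor between them is exact if it preserves zero objects, ingressives and pushouts along ingressives.
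 \item We write $\seq{\cA}{n}$ for the category of sequences $x_1 \to \dots \to x_n$ in $\cA$.
 For a Waldhausen category $\cE$, a \emph{flag} is a sequence of ingressives, and $F_n\cE \subseteq \seq{\cE}{n}$ is the full subcategory of flags.
 Forgetting subquotients gives an equivalence $S_n\cE \simeq F_n\cE$ which is natural in $\cE$.
 \item Connective K-theory preserves finite products and comes with a natural equivalence $\Omega^\infty\Sigma\K(\cE) \simeq \abs{\iota S_\bullet\cE}$.
 We use \emph{additivity} in the following form: an objectwise exact sequence $G' \to G \to G''$ of exact functors between exact categories gives $\K(G) \simeq \K(G' \oplus G'')$.
 See \cite[Section~1.4]{Wal} and \cite[Section~7]{Bar16}.
\end{enumerate}

\section{The stable envelope and negligible objects}\label{sec:stable}

We begin by restating the filtering conditions inside a stable category.
Every extension-closed subcategory of a stable category is exact, its exact sequences being the cofibre sequences with all three terms in the subcategory \cite[Example~3.5]{Bar15}.
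The converse is the higher version of the Gabriel--Quillen embedding.

\begin{theorem}[{Klemenc, \cite[Theorem~1]{Kle}}]\label{thm:klemenc}
 Every exact category $\cC$ admits a fully faithful functor to a small stable category $\cD$ which preserves and reflects exact sequences and whose essential image is closed under extensions.
\end{theorem}

Fix such an embedding $\cC \subseteq \cD$ and an extension-closed subcategory $\cU \subseteq \cC$.
Enlarging $\cD$, we may assume that it is idempotent complete.
Finite limits and colimits of objects of $\cC$ will be formed in $\cD$.
Thus a morphism of $\cC$ is ingressive if and only if its cofibre lies in $\cC$, and it belongs to $W$ if and only if its fibre lies in $\cU$.
Pushouts along ingressives stay in $\cC$, and $W$ is stable under such pushouts.
For composable morphisms $f$ and $g$ there are cofibre sequences
\begin{equation}\label{eq:octahedron}
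 \fib(f) \to \fib(gf) \to \fib(g) \quad\text{and}\quad \fib(gf) \to \fib(g) \to \cofib(f).
\end{equation}
The first one shows that $W$ is a wide subcategory of $\cC$.

\begin{defn}
 A morphism $s$ \emph{kills} a morphism $f$ if $sf \simeq 0$.
 An object $a \in \cD$ is \emph{negligible} if every morphism $\Sigma^k a \to x$ with $k \geq 0$ and $x \in \cC$ is killed by some morphism in $W$.
\end{defn}

\begin{lem}\label{lem:negligible}
 \ \begin{enumerate}
  \item\label{it:closure} Negligible objects are closed under extensions, finite colimits and retracts.
  \item\label{it:left} The subcategory $\cU$ is left filtering if and only if its objects are negligible.
  \item\label{it:strong} If $\cU$ is strongly left filtering, then for every ingressive $x \ing y$ and every $f \colon a \to y$ with $a$ negligible there is a square \eqref{eq:square} in which $q$ kills $f$.
  Conversely, if $\cU$ is left filtering and such squares exist whenever $a \in \cU$, then $\cU$ is strongly left filtering.
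 \end{enumerate}
\end{lem}
\begin{proof}
 Let $a' \to a \to a''$ be a cofibre sequence with $a'$ and $a''$ negligible, and let $f \colon \Sigma^k a \to x$ be given.
 Choose $s \in W$ killing the restriction of $f$ to $\Sigma^k a'$.
 Then $sf$ factors through a morphism out of $\Sigma^k a''$, which is killed by some $t \in W$.
 So $ts$ kills $f$.
 Clearly $0$ is negligible, as are suspensions and retracts of negligible objects.
 Since a pushout $b \sqcup_a c$ is an extension of $\Sigma a$ by $b \oplus c$, this proves \eqref{it:closure}.

 Part \eqref{it:left} is the identity $\pi_k\Hom_\cC(u,x) \cong \pi_0\Hom_\cD(\Sigma^k u,x)$.
 For \eqref{it:strong}, apply Definition~\ref{def:filtering} to some $r \in W$ which kills $f$.
 The converse holds because a morphism which kills $\fib(r) \to y$ factors through $r$.
\end{proof}

\emph{From here to the end of Section~\ref{sec:proof}, we assume that $\cU$ is idempotent complete and strongly left filtering.}
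Idempotent completeness enters only through the following cancellation property, whose second assertion is \cite[Corollary~5.3]{Win}.

\begin{lem}\label{lem:cancel}
 Let $f \colon x \to y$ and $g \colon y \to z$ be morphisms in $\cC$ with $gf \in W$.
 If $\cofib(f)$ is negligible, then $g \in W$.
 In particular, $g \in W$ if $f \in W$.
\end{lem}
\begin{proof}
 The object $a := \fib(g)$ is negligible by the second sequence in \eqref{eq:octahedron}.
 The pullback $c := x \times_z y$ is an extension of $y$ by $\fib(gf)$, so it lies in $\cC$.
 The projection $c \to x$ has fibre $a$ and admits the section $(\id,f)$, so $a \to c$ admits a retraction.
 Some $s \in W$ kills $a \to c$, which therefore factors through $\fib(s) \in \cU$.
 Hence $a$ is a retract of an object of $\cU$, and so $a \in \cU$.
 Finally, if $f \in W$, then $\cofib(f) \simeq \Sigma\fib(f)$ is negligible.
\end{proof}

Let $W_n \subseteq F_n\cC$ be the wide subcategory of morphisms whose components lie in $W$, so that $W_1 = W$.
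Evaluation at $i$ has a left adjoint
\[ e_i \colon \cD \to \seq{\cD}{n}, \quad b \mapsto (0 \to \dots \to 0 \to b = \dots = b), \]
where the first copy of $b$ stands in position $i$.

\begin{prop}\label{prop:kill}
 Let $f \colon a \to x$ be a morphism in $\seq{\cD}{n}$ such that every $a_i$ is negligible and $x \in F_n\cC$.
 Then some morphism in $W_n$ kills $f$.
\end{prop}
\begin{proof}
 We induct on $n$, the case $n = 1$ being the definition.
 For $n > 1$, write $(-)^-$ for the result of deleting the last term of a sequence.
 There is a cofibre sequence $a' \to a \to e_n(b)$, where
 \[ a' := (a_1 \to \dots \to a_{n-1} = a_{n-1}) \quad\text{and}\quad b := \cofib(a_{n-1} \to a_n). \]
 Morphisms $a' \to x$ correspond naturally to morphisms $a^- \to x^-$.
 By induction, $f^-$ is killed by a morphism in $W_{n-1}$, which extends to a morphism in $W_n$ by pushing out along $x_{n-1} \ing x_n$.
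 After composing with this extension, we may assume that $f$ vanishes on $a'$ and hence factors through a morphism $e_n(b) \to x$.
 It remains to find a morphism in $W_n$ whose last component kills the adjoint morphism $b \to x_n$.

 Since $b$ is negligible, Lemma~\ref{lem:negligible}\eqref{it:strong} provides the left square in the diagram
 \[\begin{tikzcd}
  x_{n-1} \ar[r, "p"] \ar[d, tail] & y \ar[r, "g"] \ar[d, tail] & z_{n-1} \ar[d, tail] \\
  x_n \ar[r, "q"] & y' \ar[r, "h"] & z_n
 \end{tikzcd}\]
 where $p,q \in W$ and $q$ kills $b \to x_n$.
 By induction, some $s \colon x^- \to (z_1 \ing \dots \ing z_{n-1})$ in $W_{n-1}$ kills $e_{n-1}(\fib(p)) \to x^-$.
 Its last component then factors as $gp$, and $g \in W$ by Lemma~\ref{lem:cancel}.
 Define the right square as a pushout, so that $h \in W$.
 The outer rectangle extends $s$ to a morphism in $W_n$ with last component $hq$, and $hq$ kills $b \to x_n$.
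\end{proof}

\section{The Waldhausen quotient}\label{sec:quotient}

Let $\ell \colon \cC \to \cQ := \cC[W^{-1}]$ be the Dwyer--Kan localisation.
We compute the mapping anima between images of flags and then identify $\cQ$ with $\cC/\cU$.
The following standard lemma underlies the calculus of fractions; compare \cite[Theorem~7.2.8]{Cis} and the proof of \cite[Theorem~6.9]{HLS}.

\begin{lem}\label{lem:yoneda}
 Let $\lambda \colon \cA \to \cA[S^{-1}]$ be a Dwyer--Kan localisation of a small category, and let $(y_j)_{j \in J}$ be a small diagram in $\cA$.
 If the presheaf $P := \colim_j \Hom_\cA(-,y_j)$ inverts $S$, then the map
 \[ P \to \colim_{j} \Hom_{\cA[S^{-1}]}(\lambda(-),\lambda y_j) \]
 is an equivalence.
\end{lem}
\begin{proof}
 Restriction of presheaves $\lambda^*$ and its left adjoint $\lambda_!$ both preserve colimits, and $\lambda_!$ agrees with $\lambda$ on representables.
 So the map in question is the unit $P \to \lambda^*\lambda_!P$.
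 By the universal property of $\lambda$, the functor $\lambda^*$ is fully faithful and $P$ lies in its essential image.
\end{proof}

For a flag $y \in F_n\cC$, put $J(y) := (W_n)_{y/}$ and denote its objects by $s \colon y \to y'$.
By Lemma~\ref{lem:cancel}, this is a \emph{full} subcategory of $(\seq{\cD}{n})_{y/}$.
The case $n=1$ of the next result is \cite[Remark~3.15]{Win}.

\begin{prop}\label{prop:fractions}
 The category $J(y)$ is filtered.
 For $c \in \cC$, $1 \leq i \leq n$ and $x \in F_n\cC$, applying $\ell$ and composing with $\ell(s)^{-1}$ gives equivalences
 \begin{align}
  \colim_{J(y)} \Hom_\cC(c,y'_i) &\xrightarrow{\ \sim\ } \Hom_\cQ(\ell c,\ell y_i), \label{eq:hom-objects} \\
  \colim_{J(y)} \Hom_{F_n\cC}(x,y') &\xrightarrow{\ \sim\ } \Hom_{\seq{\cQ}{n}}(\ell x,\ell y). \label{eq:hom-flags}
 \end{align}
\end{prop}
\begin{proof}
 Consider a finite diagram $(s_\alpha)$ in $J(y)$, and let $t \colon y \to z$ be its colimit in $(\seq{\cD}{n})_{y/}$.
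 Taking fibres identifies $(\seq{\cD}{n})_{y/}$ with $(\seq{\cD}{n})_{/y}$, so $\fib(t) \simeq \colim_\alpha \fib(s_\alpha)$.
 The terms of this sequence are finite colimits of objects of $\cU$, hence negligible.
 By Proposition~\ref{prop:kill}, some $s \in J(y)$ kills $\fib(t) \to y$ and thus receives a morphism from $t$.
 This gives a cocone with vertex $s$, which lies in $J(y)$ by fullness.
 So $J(y)$ is filtered.

 It follows that the presheaf $P := \colim_{J(y)} \Hom_\cD(-,y'_i)$ on $\cD$ sends finite colimits to limits.
 For $u \in \cU$, a class in $\pi_kP(u)$ is represented by a morphism $e_i(\Sigma^k u) \to y'$, and so vanishes by Proposition~\ref{prop:kill}.
 Hence $P(u) \simeq *$.
 As every morphism in $W$ is a pushout of some $u \to 0$, the presheaf $P$ inverts $W$.
 Now Lemma~\ref{lem:yoneda} yields \eqref{eq:hom-objects}, because the equivalences $\ell(s_i)$ identify the filtered diagram $(\ell y'_i)$ with the constant diagram on $\ell y_i$.

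 In any category of sequences, $\Hom(x,y)$ is naturally the iterated fibre product of the anima $\Hom(x_i,y_i)$ over the anima $\Hom(x_i,y_{i+1})$.
 Filtered colimits commute with finite limits, so \eqref{eq:hom-flags} follows from \eqref{eq:hom-objects}.
\end{proof}

Call a morphism of $\cQ$ \emph{ingressive} if it is equivalent in $\Fun([1],\cQ)$ to the image of an ingressive morphism of $\cC$.

\begin{prop}[{compare \cite[Theorem~3.12 and Lemma~5.8]{Win}}]\label{prop:quotient}
 These morphisms make $\cQ$ a Waldhausen category, and $\ell$ exhibits it as $\cC/\cU$.
 Moreover, $\ell \colon F_n\cC \to F_n\cQ$ is essentially surjective for all $n \geq 1$.
\end{prop}
\begin{proof}
 Being a localisation, $\ell$ is essentially surjective.
 By \eqref{eq:hom-objects}, each presheaf $\Hom_\cQ(\ell(-),\ell y)$ is a filtered colimit of representables.
 So $\ell$ preserves the initial object and pushouts along ingressives.
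 Lemma~\ref{lem:yoneda}, applied to the single object $0$, shows that $\ell 0$ is also terminal.

 We show by induction that every sequence $X_1 \to \dots \to X_n$ of ingressives in $\cQ$ is equivalent to the image of a flag.
 Let $x \in F_{n-1}\cC$ lift the first $n-1$ terms, and let $y \ing z$ lift the last morphism.
 By \eqref{eq:hom-objects}, the resulting equivalence $\ell y \simeq \ell x_{n-1}$ is represented by a morphism $f \colon y \to x'_{n-1}$ for some $x \to x'$ in $W_{n-1}$.
 Extend $x'$ by $x'_n := x'_{n-1} \sqcup_y z$.
 Since $\ell$ preserves this pushout and inverts $f$, the extended flag lifts the given sequence.
 The case $n = 3$ shows that ingressives in $\cQ$ are closed under composition.

 Equivalences and the morphisms $0 \to X$ are clearly ingressive.
 By \eqref{eq:hom-objects}, every span $Z \leftarrow X \ing Y$ in $\cQ$ is equivalent to the image of a span $z \leftarrow x \ing y$ in $\cC$.
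 Its pushout therefore exists, and $Z \to Z \sqcup_X Y$ is ingressive.
 Thus $\cQ$ is a Waldhausen category and $\ell$ is exact.
 The same lifting of spans shows that a functor $G$ from $\cQ$ to a Waldhausen category is exact if and only if $G\ell$ is.

 Finally, $W$ consists of the pushouts of the morphisms $u \to 0$, $u \in \cU$, along ingressives.
 So an exact functor on $\cC$ inverts $W$ if and only if it vanishes on $\cU$, and $\ell$ has the universal property of the cofibre.
\end{proof}

\section{The generic cofibre}\label{sec:generic}

Next comes the reduction by additivity.
It is a form of Waldhausen's generic fibration theorem \cite[Section~1.5]{Wal}, and corresponds to \cite[Proposition~4.8]{Win}.
We phrase the proof in terms of pushouts of spectra, since these commute with realisation.

\begin{prop}\label{prop:generic}
 If $\ell$ induces an equivalence $\abs{W_n} \to \iota F_n\cQ$ for every $n \geq 1$, then $\K(\cU) \to \K(\cC) \to \K(\cQ)$ is a cofibre sequence.
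\end{prop}
\begin{proof}
 For $\cE \in \{\cU,\cC\}$, let $\cE_m \subseteq \Fun([m],\cE)$ be the full subcategory of chains $x_0 \to \dots \to x_m$ of morphisms in $W$.
 It is closed under extensions in $\Fun([m],\cD)$, so $\cE_\bullet$ is a simplicial exact category.
 Since $\ell$ inverts $W$, it induces exact functors $\cC_m \to \Fun(\abs{[m]},\cQ) \simeq \cQ$, naturally in $[m]$.
 The cofibre square of Proposition~\ref{prop:quotient} therefore factors on K-theory as
 \[\begin{tikzcd}
  \K(\cU) \ar[r] \ar[d] & \abs{\K(\cU_\bullet)} \ar[r] \ar[d] & 0 \ar[d] \\
  \K(\cC) \ar[r] & \abs{\K(\cC_\bullet)} \ar[r] & \K(\cQ).
 \end{tikzcd}\]
 We show that the left square is a pushout and that both horizontal maps on the right are equivalences.

 Let $\cZ_m \subseteq \cU_m$ be the extension-closed subcategory of chains ending in $0$.
 Every $x \in \cE_m$ sits in a natural exact sequence $z(x) \to x \to \const(x_m)$.
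 Here $z(x) \in \cZ_m$, because its terms are the objects $\fib(x_i \to x_m)$ and its transition morphisms have the same fibres as those of $x$.
 By additivity, the functor
 \[ \cZ_m \times \cE \to \cE_m, \quad (z,e) \mapsto z \oplus \const(e) \]
 induces an equivalence on K-theory, with inverse induced by $x \mapsto (z(x),x_m)$.
 So $\K(\cE_m) \simeq \K(\cZ_m) \oplus \K(\cE)$, compatibly with the inclusion $\cU \subseteq \cC$.
 Thus the left square is a pushout in each simplicial degree, and hence after realisation.

 For the right square, note first that in any square \eqref{eq:square} the induced morphism on horizontal cofibres lies in $W$.
 Indeed, it has the same fibre as $x' \sqcup_x y \to y'$, which lies in $W$ by Lemma~\ref{lem:cancel} applied to $y \to x' \sqcup_x y \to y'$.
 Consequently, a morphism in $\cE_m$ is ingressive if and only if its components are ingressive in $\cE$.
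 Exchanging the two directions of a diagram now gives
 \[ \iota F_n\cC_m \simeq \iota\Fun([m],W_n), \]
 naturally in $[m]$.
 So for fixed $n \geq 1$, the map $\abs{\iota S_n\cC_\bullet} \to \iota S_n\cQ$ is the map $\abs{W_n} \to \iota F_n\cQ$, which is an equivalence by assumption.
 Likewise, $\abs{\iota S_n\cU_\bullet}$ is the realisation of the full subcategory of $W_n$ on the objects of $F_n\cU$.
 It is contractible because the zero flag is terminal there.
 For $n = 0$ all these anima are contractible.
 Realising in $n$, we obtain $\abs{\iota S_\bullet\cC_\bullet} \simeq \abs{\iota S_\bullet\cQ}$ and $\abs{\iota S_\bullet\cU_\bullet} \simeq *$.
 This suffices, because $\Omega^\infty\Sigma$ is conservative on connective spectra and preserves their realisations \cite[Proposition~1.4.3.9]{HA}.
\end{proof}

\section{The localisation theorem}\label{sec:localisation}

\subsection{The idempotent complete case}\label{sec:proof}
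It remains to verify the hypothesis of Proposition~\ref{prop:generic}.
We first describe the morphisms of flags which become invertible in $\cQ$; for $n=1$, compare \cite[Theorem~3.12]{Win}.

\begin{lem}\label{lem:saturation}
 Let $f \colon x \to y$ be a morphism in $F_n\cC$ such that $\ell f$ is an equivalence.
 Then there is a morphism $g$ in $W_n$ with $gf \in W_n$.
\end{lem}
\begin{proof}
 By \eqref{eq:hom-flags}, the inverse of $\ell f$ has the form $\ell(s)^{-1}\ell(g)$ with $s \colon x \to x'$ in $W_n$ and $g \colon y \to x'$ in $F_n\cC$.
 Then $gf$ and $s$ represent the same component of $\colim_{J(x)}\Hom_{F_n\cC}(x,x')$.
 Passing to a later object of $J(x)$, we may assume $gf \simeq s$.
 By Lemma~\ref{lem:cancel}, it suffices to show that each $\cofib(f_i)$ is negligible.

 Let $c \in \cC$.
 By \eqref{eq:hom-objects}, the presheaf $P := \colim_{J(c)}\Hom_\cD(-,c')$ inverts $f_i$.
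 It sends cofibre sequences to fibre sequences, so $P(\cofib(f_i)) \simeq *$.
 As $J(c)$ is filtered, every morphism $\Sigma^k\cofib(f_i) \to c$ with $k \geq 0$ is killed by some $c \to c'$ in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 By Proposition~\ref{prop:quotient}, we have $\cQ \simeq \cC/\cU$, and $\abs{W_n} \to \iota F_n\cQ$ is essentially surjective.
 In view of Proposition~\ref{prop:generic}, we only have to show that this functor is fully faithful.
 For flags $x$ and $y$, consider
 \[ R(x) := \colim_{J(y)}\Hom_{W_n}(x,y') \to \colim_{J(y)}\Hom_{F_n\cC}(x,y') \simeq \Hom_{F_n\cQ}(\ell x,\ell y). \]
 This map is a filtered colimit of inclusions of components, hence itself an inclusion of components.
 Its image consists of equivalences.
 Conversely, if $\ell(s)^{-1}\ell(f)$ is an equivalence, Lemma~\ref{lem:saturation} rewrites it as $\ell(gs)^{-1}\ell(gf)$ with $gs$ and $gf$ in $W_n$.
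 Therefore
 \[ R(x) \xrightarrow{\ \sim\ } \Hom_{\iota F_n\cQ}(\ell x,\ell y), \]
 naturally in $x \in W_n$.
 In particular, the presheaf $R$ inverts every morphism of $W_n$.
 Lemma~\ref{lem:yoneda}, applied to $W_n \to \abs{W_n}$, now shows that the first map in the factorisation
 \[ R(x) \to \Hom_{\abs{W_n}}(x,y) \to \Hom_{\iota F_n\cQ}(\ell x,\ell y) \]
 is an equivalence.
 Hence so is the second.
\end{proof}

\subsection{Removing idempotent completeness}
From now on, $\cU \subseteq \cC$ is only assumed to be strongly left filtering.
We identify the idempotent completions $\idem{\cU} \subseteq \idem{\cC}$ with the closures under retracts in $\cD$.

One further input is needed.
An extension-closed subcategory $\cE'$ of an exact category $\cE$ is \emph{dense} if each $x \in \cE$ admits some $x' \in \cE$ with $x \oplus x' \in \cE'$.
The \emph{cofinality theorem} \cite[Theorem~10.11]{Bar16} says that $\K(\cE') \to \K(\cE)$ is then $(-1)$-truncated, meaning that it is injective on $\pi_0$ and bijective on all higher homotopy groups.

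\begin{theorem}[{Winges, \cite[Theorem~5.12]{Win}}]\label{thm:general}
 Let $\cV \subseteq \idem{\cU}$ be the full subcategory of objects whose class in $\K_0(\idem{\cC})$ lies in $\K_0(\cC)$.
 There is a cofibre sequence of connective spectra
 \[ \K(\cV) \to \K(\cC) \to \K(\cC/\cU) \]
 whose first map extends the map $\K(\cU) \to \K(\cC)$ induced by the inclusion.
 The map $\K(\cU) \to \K(\cV)$ is $(-1)$-truncated.
\end{theorem}

We reduce to Theorem~\ref{thm:main} by the enlargement used in \cite[Section~5.3]{Win}, where the method is traced to \cite{PW} and \cite{HS}.
Let $\hC \subseteq \cD$ consist of the objects $x$ such that $x \oplus v \in \cC$ for some $v \in \idem{\cU}$.
It contains $\cC$ and $\idem{\cU}$.
If $x \to y \to z$ is a cofibre sequence with $x \oplus v$ and $z \oplus w$ in $\cC$, then
\begin{equation}\label{eq:padding}
 x \oplus v \to y \oplus v \oplus w \to z \oplus w
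\end{equation}
is an exact sequence in $\cC$.
Hence $\hC$ is closed under extensions, and so are $\idem{\cC}$ and $\idem{\cU}$ by the same argument.
Let $\hW$ consist of the morphisms in $\hC$ with fibre in $\idem{\cU}$.

\begin{lem}\label{lem:enlarge}
 \ \begin{enumerate}
  \item\label{it:into-C} Every ingressive $x \ing y$ of $\hC$ maps to an ingressive of $\cC$ by a square whose two components lie in $\hW$.
  In particular, every object of $\hC$ admits a morphism in $\hW$ to an object of $\cC$.
  \item\label{it:still-filtering} The subcategory $\idem{\cU} \subseteq \hC$ is strongly left filtering.
  \item\label{it:same-quotient} The functor $\cC \to \hC/\idem{\cU}$ exhibits its target as $\cC/\cU$.
 \end{enumerate}
\end{lem}
\begin{proof}
 Lemma~\ref{lem:negligible} does not need idempotent completeness, and it shows that the objects of $\idem{\cU}$ are negligible with respect to $\cU \subseteq \cC$.

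 For \eqref{it:into-C}, choose $v,w \in \idem{\cU}$ as in \eqref{eq:padding}.
 Lemma~\ref{lem:negligible}\eqref{it:strong} maps $x \oplus v \ing y \oplus v \oplus w$ to an ingressive $x' \ing y'$ of $\cC$ by morphisms $p,q \in W$ such that $q$ vanishes on $v \oplus w$.
 After pushing out along a morphism in $W$ which kills $v \to x'$, we may assume that $p$ vanishes on $v$ as well.
 Then $\fib(p) \simeq \fib(p|_x) \oplus v$, so $p|_x \in \hW$.
 In the same way, $q|_y \in \hW$.

 For \eqref{it:still-filtering}, we check the criteria of Lemma~\ref{lem:negligible}\eqref{it:left} and \eqref{it:strong}.
 In each case, \eqref{it:into-C} moves the given object or ingressive into $\cC$, where the same lemma, applied to $\cU \subseteq \cC$, kills the given morphism.

 For \eqref{it:same-quotient}, let $G \colon \cC \to \cT$ be an exact functor to a Waldhausen category which vanishes on $\cU$.
 Restriction $\Fun(\hC,\idem{\cT}) \to \Fun(\cC,\idem{\cT})$ is an equivalence \cite[Proposition~5.1.4.9]{HTT}, so $G$ extends uniquely to $\widehat{G} \colon \hC \to \idem{\cT}$.
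 This extension vanishes on $\idem{\cU}$, and we must show that it is an exact functor to $\cT$.
 By \eqref{eq:padding}, every span $t \leftarrow x \ing y$ in $\hC$ is a direct summand of such a span in $\cC$.
 Since $\cT \to \idem{\cT}$ preserves pushouts and retracts of pushout squares are pushouts, $\widehat{G}$ preserves pushouts along ingressives.
 It therefore inverts $\hW$.
 By \eqref{it:into-C}, it takes values in $\cT$ and preserves ingressives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
 Theorem~\ref{thm:main} and Lemma~\ref{lem:enlarge} give a cofibre sequence
 \[ \K(\idem{\cU}) \to \K(\hC) \to \K(\cC/\cU). \]
 The functor $\cC \to \cC/\cU$ is essentially surjective by Proposition~\ref{prop:quotient} and Lemma~\ref{lem:enlarge}\eqref{it:into-C}, so it is surjective on $\K_0$.
 Hence the fibre of $\K(\cC) \to \K(\cC/\cU)$ in spectra is connective, and it is given by
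 \[ X := \K(\idem{\cU}) \times_{\K(\hC)} \K(\cC). \]
 Both maps $\K(\cC) \to \K(\hC) \to \K(\idem{\cC})$ are $(-1)$-truncated by cofinality.
 So $X \to \K(\idem{\cU})$ is $(-1)$-truncated, and $\pi_0X$ is the preimage of $\K_0(\cC) \subseteq \K_0(\idem{\cC})$ in $\K_0(\idem{\cU})$.

 The subcategory $\cV$ is closed under extensions and contains $\cU$.
 If $v \in \cV$ and $v \oplus v' \in \cU$, then $v' \in \cV$.
 Thus both inclusions $\cU \subseteq \cV \subseteq \idem{\cU}$ are dense and induce $(-1)$-truncated maps on K-theory.
 Every class in $\K_0(\idem{\cU})$ has the form $[v] - [u]$ with $u \in \cU$, and it lies in $\pi_0X$ exactly when $v \in \cV$.
 So $\K_0(\cV) = \pi_0X$, and $\K(\cV) \simeq X$ over $\K(\idem{\cU})$.
 Maps of connective spectra lift along a $(-1)$-truncated map in at most one way, so this equivalence is compatible with the maps from $\K(\cU)$.
\end{proof}

\end{document}
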